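# OFFSET RADEMACHER COMPLEXITIES AND MINIMAX EXCESS RISK FOR ARBITRARY FUNCTION CLASSES

Claude

*Autonomous unpublished manuscript*

Local Rademacher complexities give the correct order of the excess risk for many classes $\mathcal F$ of functions $f:S\mapsto[0,1]$, but not for all of them. We show that the one-sided complexity

$$\rho_n=\sup_{x_1,\dots,x_n}\mathbb E\sup_{f\in\mathcal F}\,[R_n(f)-\hat{\mathcal E}_n(f)],$$

where $R_n$ is the Rademacher process and $\hat{\mathcal E}_n$ is the empirical excess risk, determines the minimax rate in general. Suppose that $\rho_k\le Ak^{-\beta}$, $0<\beta<1$, and that the minimal empirical risk is consistent. Then some procedure has excess risk at most $An^{-\beta}$ times a power of $\log(nM)$, uniformly over distributions with density at most $M$ with respect to any given measure. Conversely, a minimax bound of order $n^{-\beta}$ forces the same bound on $\rho_n$. On finite spaces, and for Hölder classes of losses on cubes, the characterization is distribution-free. No convexity, uniform convergence or uniqueness of the minimizer is assumed. Equivalently, minimizing the risk is, up to logarithms, as easy as estimating its minimal value by the minimal empirical risk.

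**1. Introduction.** Consider i.i.d. observations $X_1,\dots,X_n$ in a measurable space $S$, with unknown distribution $P$ and empirical measure $P_n$. Let $\mathcal F$ be a class of measurable functions from $S$ into $[0,1]$, assumed countable to avoid measurability questions. A *procedure* is a possibly randomized rule that selects $\hat f\in\mathcal F$ from the data, with the aim of making $P\hat f$ small. This is Vapnik's general setting of learning [19].

DEFINITION. For a finite signed measure $\nu$, put $\Psi(\nu):=\inf_{f\in\mathcal F}\nu f$. The *excess risk* and the *empirical excess risk* of $f$ are

$$\mathcal E_P(f):=Pf-\Psi(P),\qquad \hat{\mathcal E}_n(f):=P_nf-\Psi(P_n).$$

Koltchinskii [12] bounded the excess risk of empirical risk minimizers by a fixed point of the Rademacher process, localized to the sets $\{\hat{\mathcal E}_n\le\delta\}$. His goal was a bound that applies to an abstract class and has the correct order. The order is indeed correct in the standard problems of regression and classification. It is not correct in general: there are classes on which empirical risk minimization is inconsistent, while another procedure attains the rate $n^{-1/2}$ [18].

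*The first problem* is therefore to find a complexity that gives the best attainable rate for every class. Our answer uses the same two ingredients as [12]. Let $R_n(f):=n^{-1}\sum_i\varepsilon_if(x_i)$, with independent random signs $\varepsilon_i$, and define

$$\hat\rho_n:=\mathbb E_\varepsilon\sup_{f\in\mathcal F}[R_n(f)-\hat{\mathcal E}_n(f)],\qquad \rho_n:=\sup_{x_1,\dots,x_n}\hat\rho_n. \tag{1.1}$$

There is no absolute value in (1.1), and the offset $\hat{\mathcal E}_n(f)$ has coefficient exactly one. In Section 3 we show that $\rho_n$ and the minimax excess risk have the same polynomial order.

*The second problem* is to relate finding a minimizer to estimating the minimal risk. The bias

$$O_n(P):=\Psi(P)-\mathbb E\Psi(P_n)$$

will be called the *optimism*. It is known that learnability forces the optimism to vanish [18]. We prove the converse, with rates, in the form of an oracle inequality (Section 4). This is the main result of the paper. It also settles *the third problem*, which is to give a data-dependent bound of the minimax order.

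Here is an informal outline of the proof. By the minimax theorem, we may draw $P$ from a prior. Let $Q$ be its posterior mean, so that the Bayes excess risk is $\mathbb E[\Psi(Q)-\Psi(P)]$. After a decomposition of the prior, a short sample from $P$ resembles a sample from $Q$, and small optimism lets us read off $\Psi$ from either sample. A direct comparison of the two samples loses a power of $n$. Instead, we move from $Q$ to $P$ through a sequence of mixtures, each time reinterpreting a few points drawn from $Q$ as points drawn from $P$. Some points cannot be reinterpreted. The resulting defect turns out to be another prior of the same kind, with a small weight, and this closes a recursion.

Localized bounds go back to Massart [15]; see also Bartlett, Bousquet and Mendelson [3]. Matching lower bounds are known for particular losses, notably in classification [16, 22]. In the general setting, Shalev-Shwartz, Shamir, Srebro and Sridharan [18] characterized learnability by the existence of a stable procedure, rather than by a quantity computed from the class. Ben-David et al. [5] proved that, on unrestricted spaces, no parameter of finite character can characterize it. The complexity (1.1) depends only on the restrictions of $\mathcal F$ to $n$ points. The price for this is a logarithmic dependence on the size of the space, or on a density bound.

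Section 5 discusses related work and the limits of the results. Section 6 contains the proofs.

## 2. Preliminaries.

2.1. *The minimal risk.* The functional $\Psi$ is concave and positively homogeneous, hence superadditive. It is 1-Lipschitz for the total variation norm $\|\cdot\|$. By concavity, $O_n(P)$ is nonnegative and nonincreasing in $n$, as observed in [14].

Let $\Pi_\nu$ denote a Poisson random measure with mean $\nu$, and $N_w$ a Poisson variable with mean $w$. Conditioning on the number of points gives

$$\Psi(wP)-\mathbb E\Psi(\Pi_{wP})=\mathbb E[N_wO_{N_w}(P)]=w\,\mathbb E\,O_{N_w+1}(P). \tag{2.1}$$

2.2. *Minimax risks.* For a probability measure $\mu$ and $M\ge1$, let $\mathcal P(\mu,M)$ be the set of probability measures $P\le M\mu$. Define

$$V_n(M):=\sup_\mu\ \inf_{\hat f}\sup_{P\in\mathcal P(\mu,M)}\mathbb E\,\mathcal E_P(\hat f),\qquad V_n:=\inf_{\hat f}\sup_P\mathbb E\,\mathcal E_P(\hat f).$$

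Clearly $V_n(M)\le V_n$, with equality if $\mathrm{card}(S)\le M$. We will use the following qualitative condition:

$$O_k(P)\to0\quad\text{as }k\to\infty,\text{ for every }P. \tag{2.2}$$

It holds on countable spaces and for universal Glivenko–Cantelli classes. By Theorem 2 below, it is necessary for $V_n\to0$.

2.3. *The offset complexity.* By symmetry of the signs,

$$n\hat\rho_n=\Psi\Big(\sum_i\delta_{x_i}\Big)-\mathbb E_\varepsilon\Psi\Big(\sum_i(1+\varepsilon_i)\delta_{x_i}\Big). \tag{2.3}$$

Thus, $\hat\rho_n$ can be evaluated by minimizing the empirical risk on random halves of the sample.

The data-dependent bound of [12] dominates, up to a constant, the fixed point $\hat\phi_n^\sharp(1)$. Here

$$\hat\phi_n(\delta):=\sup_{\hat{\mathcal E}_n(f)\vee\hat{\mathcal E}_n(g)\le\delta}|R_n(f-g)|,\qquad \hat\phi_n^\sharp(1):=\inf\{\delta>0:\hat\phi_n(\sigma)\le\sigma\ \text{ for all }\sigma\ge\delta\}.$$

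PROPOSITION 1. *If an empirical risk minimizer exists, then $\hat\rho_n\le\mathbb E_\varepsilon\hat\phi_n^\sharp(1)$.*

EXAMPLE. The difference between the two sides can be large. Let $f_w(x)$ be convex and 1-Lipschitz in $w$, and restrict $w$ to the unit ball of a Hilbert space. At an empirical minimizer $\hat w$ there are subgradients $g_i$ with $\langle\sum_i g_i,w-\hat w\rangle\ge0$ on the ball. The weights in (2.3) are nonnegative, so we may replace each loss by its linear minorant. This gives

$$\hat\rho_n\le n^{-1}\mathbb E\Big\|\sum_i\varepsilon_ig_i\Big\|\le n^{-1/2},$$

which is the known minimax rate. For some classes of this type empirical risk minimization is inconsistent [18], so the bound of [12] does not tend to zero.

2.4. *Divergences and point processes.* Let $\varphi(u,v):=u\log(u/v)-u+v$ for $u,v\ge0$. This function is jointly convex and homogeneous, and

$$\varphi(u,v)\ge\frac{(u-v)^2}{2(u\vee v)}. \tag{2.4}$$

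For densities with respect to $\mu$, put $K(p,q):=\int\varphi(p,q)\,d\mu$. If both have mass at most one, (2.4) gives $\|p-q\|\le2K^{1/2}(p,q)$. For a random density $p$, the mean $\mathbb EK(p,q)$ is minimized by $q=\mathbb Ep$. We write $\mathrm{KL}$ for the Kullback–Leibler divergence and $I$ for mutual information.

We use two standard facts about marked point processes ([10], Chapters II and III).

- *Watanabe's theorem.* If the compensator with respect to a filtration is $ds\otimes\nu$, with $\nu$ nonrandom, then the process is Poisson and is independent of the initial $\sigma$-field.
- *Mixed Poisson processes.* Let $p$ have a finitely supported law $\pi$ on bounded densities. Given $p$, let $Z$ be Poisson on $[0,t]\times S$ with intensity $ds\otimes p\,d\mu$. In its own filtration, $Z$ has intensity $\bar p_s:=\mathbb E[p\mid Z\text{ before time }s]$. Write $\pi Z$ for the law of $Z$. Then, for $\pi'\ll\pi$,

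$$\mathrm{KL}(\pi'Z\|\pi Z)=\int_0^t\mathbb E'K(\bar p_s',\bar p_s)\,ds, \tag{2.5}$$

where primes refer to $\pi'$.

**3. Minimax excess risk bounds.** In the statements, $C$ is a numerical constant.

THEOREM 1. (i) *For every class $\mathcal F$ and all $M\ge n$,*

$$\rho_n\le\frac4n+\frac{24}n\sum_{k=1}^nV_k(M).$$

(ii) *Suppose that (2.2) holds and that $\rho_k\le Ak^{-\beta}$ for all $k$, where $A\ge1$ and $0<\beta<1$. Then, for all $n$ and $M$,*

$$V_n(M)\le\beta^{-1}(C\log 2nM)^{14/(1-\beta)}\,An^{-\beta}.$$

By part (i), the bounds $V_k(M)\le Ak^{-\beta}$, $k\le n$, imply $\rho_n\le C(1-\beta)^{-1}An^{-\beta}$. Thus, the two parts match in the exponent $\beta$. Up to logarithms, they also match in the constant $A$, which carries the dependence on the dimension in applications.

COROLLARY 1. *Let $\mathcal F$ satisfy (2.2) and let $0<\beta\le1$. Then $\rho_n\le n^{-\beta+o(1)}$ if and only if $V_n(n^c)\le n^{-\beta+o(1)}$ for every $c\ge1$.*

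The next statement involves neither a reference measure nor condition (2.2).

COROLLARY 2. *Suppose that $S$ can be partitioned into $M_n$ measurable cells, on each of which every $f\in\mathcal F$ oscillates by at most $1/n$. If $\rho_k\le Ak^{-\beta}$ for all $k$, with $A\ge1$ and $0<\beta<1$, then*

$$V_n\le\beta^{-1}(C\log 2nM_n)^{14/(1-\beta)}An^{-\beta}+2/n.$$

*If $\log M_n=n^{o(1)}$ and $0<\beta\le1$, then $V_n\le n^{-\beta+o(1)}$ if and only if $\rho_n\le n^{-\beta+o(1)}$.*

For instance, $\log M_n=O(d\log n)$ for every subset of a Hölder ball on $[0,1]^d$.

**4. Optimism and oracle inequalities.** Theorem 1 follows from two results on the optimism. They allow a leading constant $1+b$, so they also cover distribution-dependent bounds that improve when the minimal risk is small.

THEOREM 2. *Let $b\ge0$ and $v_1\ge v_2\ge\dots\ge0$. Suppose that, for each $k$, a procedure based on $k$ observations satisfies $\mathbb EP\hat f\le(1+b)\Psi(P)+v_k$ for all finitely supported $P$. Then, for all $Q$ and $n$,*

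$$O_n(Q)\le2b\Psi(Q)+\frac2n+\frac8n\sum_{k=1}^nv_k.$$

*If $Q$ is carried by a finite set, the assumption is needed only for $P$ carried by this set.*

THEOREM 3. *Let $A\ge1$, $0<\beta<1$, $L:=(C\log2nM)^{14/(1-\beta)}$ and $0\le b\le1/L$. Suppose that*

$$O_k(P)\le b\Psi(P)+Ak^{-\beta}\qquad\text{for all }k\le n\text{ and all }P\ll\mu. \tag{4.1}$$

*Then there is a procedure based on $n$ observations such that*

$$\mathbb EP\hat f\le(1+Lb)\inf_{f\in\mathcal F}Pf+LAn^{-\beta}\qquad\text{for all }P\in\mathcal P(\mu,M).$$

Condition (4.1) concerns only the *value* of the empirical minimization problem. It says nothing about the minimizers, which may all have large risk.

The link with (1.1) is the following.

PROPOSITION 2. (i) *For every sample, $n\hat\rho_n\le2\,\mathbb E[N_{n/2}\,O_{N_{n/2}}(P_n)]$, where $P_n$ is held fixed.*

(ii) *If $\rho_k\le Ak^{-\beta}$ for all $k$, with $0<\beta<1$, and $O_k(P)\to0$, then $O_k(P)\le6\beta^{-1}Ak^{-\beta}$ for all $k$.*

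Now let $P_n'$ be the empirical measure of a second, independent sample. Put $\hat U:=P_n'\hat f-\Psi(P_n')$, which is the optimality gap estimator of [14].

COROLLARY 3. *Let $\hat f$ be the procedure of Theorem 3 with $b=0$. For every $P$ and $t>0$,*

$$\mathbb E\hat U\ge\mathbb E\,\mathcal E_P(\hat f),\qquad \mathbb P\{\mathcal E_P(\hat f)>\hat U+\sqrt{2t/n}\}\le e^{-t}.$$

*Moreover, $\mathbb E\hat U\le(L+1)An^{-\beta}$ for $P\in\mathcal P(\mu,M)$.*

**5. Connection to other results.**

5.1. *Offset processes.* Liang, Rakhlin and Sridharan [13] introduced offset Rademacher complexities with a quadratic offset, and proved upper and lower bounds for the square loss; see also [11]. Bartlett and Mendelson [4] analyzed empirical minimization by maximizing the difference between a localized supremum and the excess risk level. The optimism is the expected maximum in a random version of their problem. It also plays the role of a minimal penalty in the sense of [6]. These works study specified estimators under structural assumptions. The bounds of Section 3 concern the best procedure for an arbitrary class.

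5.2. *General characterizations.* Theorem 2 sharpens a lemma of [18], which derives convergence of the minimal empirical risk from learnability with a polynomial loss in the rate. Chen et al. [7] characterize the sample complexity of decision problems over convex models up to polynomial factors. Recent work also treats estimation of the minimal risk [20] and local minimax risk for linear objectives [21]. We know of no earlier version of Theorem 1(ii) or Theorem 3.

5.3. *Sources of the method.* Step 1 in the proof of Theorem 3 uses the convex envelope description of strong data processing inequalities [1], in the spirit of the measure decompositions of [2, 8]. The choice of a sample size in Step 2 is the pinning argument (see [17]). The coupling in Step 3 is a Poisson form of the coupling used in smoothed online learning [9].

5.4. *Limits of the results.*

1. The dependence on $M$ cannot be removed in complete generality. For the uncountable class of indicators of cofinite sets, $\rho_n=0$, and the optimism vanishes on countably supported distributions. Yet this class is not learnable over such distributions when $\mathrm{card}(S)\ge\aleph_\omega$ [5]. We do not know whether $\log M$ can be replaced by $\log\log M$, and we have not optimized its power.

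2. Condition (2.2) cannot be dropped from Theorem 1(ii). Take the indicators of complements, in $[0,1]$, of finite unions of rational intervals of total length at most $1/10$. Then $\rho_n=0$. If $P$ is uniform on a random half of very many equal cells, then $\Psi(P)=8/10$, while every procedure has risk at least $9/10-o(1)$.

3. The procedure is obtained from the minimax theorem and is not explicit. Its guarantee is a worst-case one, apart from the term $Lb\Psi(P)$. We do not characterize the rates under margin conditions, or for each fixed $\mu$. At $\beta=1$ we obtain a factor $n^{o(1)}$ instead of a logarithmic one.

## 6. Main proofs.

PROOF OF PROPOSITION 1. Let $\hat f$ be an empirical minimizer. Since $\mathbb E_\varepsilon R_n(\hat f)=0$, we may replace $R_n(f)$ by $R_n(f-\hat f)$ in (1.1). Fix $\delta>\hat\phi_n^\sharp(1)$. If $\hat{\mathcal E}_n(f)\ge\delta$, then $R_n(f-\hat f)\le\hat{\mathcal E}_n(f)$. Otherwise, $R_n(f-\hat f)\le\hat\phi_n(\delta)\le\delta$. In both cases $R_n(f-\hat f)-\hat{\mathcal E}_n(f)\le\delta$. $\square$

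PROOF OF THEOREM 2. Draw $Y_1,\dots,Y_{2k}$ independently from $Q$, and let $P$ be their empirical measure. A sample of size $k$ from $P$ uses at most $k$ of the indices. Condition on a set of $k$ indices containing those used, and on the corresponding $Y_i$. The conditional mean of $P$ is then $(Q_k+Q)/2$, where $Q_k$ is the empirical measure of these $k$ points. Hence

$$\mathbb EP\hat f\ge\tfrac12\big(\mathbb E\Psi(Q_k)+\Psi(Q)\big)=\Psi(Q)-\tfrac12O_k(Q).$$

By assumption, the left-hand side is at most $\Psi(Q)-O_{2k}(Q)+b\Psi(Q)+v_k$. Therefore

$$2kO_{2k}(Q)-kO_k(Q)\le2k\,(b\Psi(Q)+v_k).$$

Choose $j$ with $2^j\le n<2^{j+1}$, and sum over $k=1,2,4,\dots,2^{j-1}$. Since $O_1\le1$ and $v_k$ is nonincreasing,

$$2^jO_{2^j}(Q)\le1+2^{j+1}b\Psi(Q)+4\sum_{k\le n}v_k.$$

It remains to use $O_n\le O_{2^j}$. $\square$

PROOF OF PROPOSITION 2. (i) A Bernoulli variable is dominated in the convex order by a Poisson variable with the same mean. Replace the weights $1+\varepsilon_i$ in (2.3), one at a time, by independent copies of $2N_{1/2}$. This can only increase the right-hand side. Now apply (2.1) with $w=n/2$.

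(ii) Put $\Omega(w):=\Psi(P)-w^{-1}\mathbb E\Psi(\Pi_{wP})$. Keeping each point of $\Pi_{2wP}$ with probability $1/2$ produces $\Pi_{wP}$. So, by (2.3) and Jensen's inequality,

$$\Omega(w)-\Omega(2w)\le(2w)^{-1}A\,\mathbb EN_{2w}^{1-\beta}\le A(2w)^{-\beta}.$$

By (2.1), $\Omega(w)\to0$ as $w\to\infty$, and hence $\Omega(w)\le Aw^{-\beta}/(2^\beta-1)$. Finally, $\mathbb P\{N_{k/2}+1\le k\}\ge1/2$, so (2.1) gives $O_k(P)\le2\Omega(k/2)$. $\square$

PROOF OF THEOREM 1. Fix $x_1,\dots,x_n$. Every distribution on these points belongs to $\mathcal P(P_n,M)$. With $s:=\sum_{j\le n}V_j(M)$, Theorem 2 and the monotonicity of $V_j(M)$ give

$$kO_k(P_n)\le2+8(1+k/n)s\qquad\text{for all }k.$$

Proposition 2(i) now yields part (i). Part (ii) follows from Proposition 2(ii) and Theorem 3 with $b=0$. $\square$

PROOF OF THE COROLLARIES. In Corollary 1, the bound on $V_n(n^c)$ follows from Theorem 1(ii), applied with every exponent smaller than $\beta$. For the converse, use Theorem 1(i) with $M=n$. Bound $V_k(n)$ by $1$ for $k\le n^{1/c}$ and by $V_k(k^c)$ for larger $k$. Since $c$ is arbitrary, the claim follows.

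For Corollary 2, choose a point in each cell and replace each observation by the point of its cell. Excess risks change by at most $2/n$. On the resulting finite space, (2.2) holds, $\rho_k$ is no larger, and all distributions belong to $\mathcal P(\mu,M_n)$ for the uniform $\mu$. So Theorem 1(ii) applies. The converse follows from Theorem 1(i) and $V_k(M)\le V_k$.

For Corollary 3, note that $\mathbb E\hat U=\mathbb E\,\mathcal E_P(\hat f)+O_n(P)$. Also, $\hat U\ge P_n'(\hat f-f)$ for every fixed $f$. Apply Hoeffding's inequality and let $\mathcal E_P(f)\to0$. $\square$

PROOF OF THEOREM 3. We first fix the parameters:

$$\ell:=C_0\log(2nM),\qquad \tau:=e^{-\ell},\qquad J:=\lceil\ell\rceil,\qquad \Lambda:=(C_1\ell^2)^{1/(1-\beta)},$$

$$\alpha:=2/\Lambda,\qquad \lambda:=1/(4\ell\Lambda^4),\qquad b_1:=4e\Lambda\ell b.$$

Here $C_0,C_1$ are large numerical constants. The numerical constants $c,c_1,c_2$ below do not depend on them, and $c$ may change from line to line. The constant $C$ in the theorem is chosen last, so that $L$ exceeds a large multiple of $\Lambda^5\ell^4$. In particular, $Jb_1\le1/2$.

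The theorem is trivial if $\Lambda>n$, so assume $\Lambda\le n$. For large $C_0$, both $2^{-J}(1+\log M)$ and every error of the form $c\ell\Lambda^2M\sqrt\tau$ are then at most $n^{-4}$.

We identify measures with their $\mu$-densities. Let

$$\mathcal M:=\Big\{p:0\le p\le M,\ \int p\,d\mu\le1\Big\}.$$

A *prior* is a finitely supported distribution $\pi$ on $\mathcal M$. Denote its mean by $\bar\pi$, and put $\mathrm{rad}(\pi):=\mathbb EK(p,\bar\pi)$. Comparison with the density $1$ shows that $\mathrm{rad}(\pi)\le1+\log M$. For a random variable $W$, write $p_W:=\mathbb E[p|W]$.

For $0<k\le n$, put $m:=\lambda k$. Given $p$, let $Z$ be Poisson on $[0,2m]\times S$ with intensity $ds\otimes p\,d\mu$. Call $\pi$ *$k$-hidden* if, for all $\pi'\ll\pi$,

$$K(\bar\pi',\bar\pi)\le k^{-1}\mathrm{KL}(\pi'\|\pi),\qquad \mathrm{KL}(\pi'Z\|\pi Z)\le\lambda\,\mathrm{KL}(\pi'\|\pi). \tag{6.1}$$

Call $\pi$ *$k$-concentrated* if there is a density $q_0$ such that, for all $\pi'\ll\pi$,

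$$K(\bar\pi',q_0)\le k^{-1}\mathrm{KL}(\pi'\|\pi)+n^{-4}.$$

The quantity to be bounded is

$$H(k):=\sup\{(1-b_1)\Psi(\bar\pi)-\mathbb E_\pi\Psi(p):\ \pi\text{ is }k\text{-hidden}\}\in[0,1].$$

*Step* 1. *Decomposition into hidden priors.* We claim that, for every prior $\pi$, there is a finite-valued $W$ such that all conditional laws $\pi_w$ of $p$ given $W=w$ are $k$-hidden, and

$$I(W;p)\le3k\,\mathrm{rad}(\pi). \tag{6.2}$$

On the simplex of priors $\pi'\ll\pi$, consider the continuous function

$$\Phi(\pi'):=k\,\mathrm{rad}(\pi')+\lambda^{-1}I_{\pi'}(p;Z)+\mathrm{KL}(\pi'\|\pi).$$

By Carathéodory's theorem, some finite-valued $W$ minimizes $\mathbb E\Phi(\pi_W)$. Since $I_\pi(p;Z)\le2m\,\mathrm{rad}(\pi)$, the minimum is at most $\Phi(\pi)\le3k\,\mathrm{rad}(\pi)$. This proves (6.2).

Given $\pi'\ll\pi_w$, write $\pi_w=t\pi'+(1-t)\pi''$ for small $t>0$. This splitting decreases the average of $\mathrm{rad}$ by at least $tK(\bar\pi',\bar\pi_w)$. It decreases the average of $I(p;Z)$ by at least $t\,\mathrm{KL}(\pi'Z\|\pi_wZ)$. It increases the average of the last term of $\Phi$ by

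$$t\,\mathrm{KL}(\pi'\|\pi_w)+(1-t)\mathrm{KL}(\pi''\|\pi_w)=t\,\mathrm{KL}(\pi'\|\pi_w)+O(t^2).$$

By minimality, on letting $t\to0$,

$$kK(\bar\pi',\bar\pi_w)+\lambda^{-1}\mathrm{KL}(\pi'Z\|\pi_wZ)\le\mathrm{KL}(\pi'\|\pi_w).$$

Thus $\pi_w$ is $k$-hidden. In particular,

$$(1-b_1)\mathbb E\Psi(p_W)\le\mathbb E\Psi(p)+H(k). \tag{6.3}$$

*Step* 2. *Two bounds in terms of $H$.* First, every $6k$-concentrated prior satisfies

$$(1-Jb_1)\Psi(\bar\pi)-\mathbb E_\pi\Psi(p)\le JH(k)+4n^{-2}. \tag{6.4}$$

To see this, take $W$ from Step 1. The law of $p_W$ has the same mean as $\pi$. It is again $6k$-concentrated, because any reweighting of it induces a reweighting of $\pi$ with the same mean and no larger divergence. Its radius is at most

$$\mathbb EK(p_W,q_0)\le\frac{I(W;p)}{6k}+n^{-4}\le\tfrac12\mathrm{rad}(\pi)+n^{-4}.$$

After $J$ repetitions the radius is at most $3n^{-4}$. The last prior therefore satisfies $\Psi(\bar\pi)\le\mathbb E\Psi(p)+4n^{-2}$. Applying (6.3) $J$ times gives (6.4).

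Second, let $\pi$ be a prior on $\mathcal P(\mu,M)$. Its Bayes risk for $i$ observations is $\mathcal B_i:=\mathbb E\Psi(\mathbb E[p|X_1,\dots,X_i])$, which is nonincreasing in $i$. Put $n_0:=\lceil6k\rceil$. We claim that, for every such prior and every finite-valued $W$ conditionally independent of the data given $p$,

$$(1-b_1)^j\mathcal B_{jn_0}\le\mathbb E\Psi(p_W)+jH(k)+2\sqrt{2^{-j}I(W;X_1)}. \tag{6.5}$$

Note that $I(W;X_1)$ is the radius of the law of $p_W$. So the case $j=0$ follows from the Lipschitz property of $\Psi$.

For the induction step, apply Step 1 to the law of $p_W$. We obtain $W'$, generated from $p_W$ by additional randomization, such that

$$(1-b_1)\mathbb E\Psi(p_{W'})\le\mathbb E\Psi(p_W)+H(k),$$

$$I(W';X_1,\dots,X_{n_0})\le I(W';p_W)\le3kI(W;X_1).$$

By the chain rule, $I(W';X_{i+1}|X_1,\dots,X_i)\le I(W;X_1)/2$ for some $i<n_0$. Apply (6.5) to the conditional law of $(p,W')$ given $X_1,\dots,X_i$, and average. By the concavity of $\Psi$ and of the square root,

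$$(1-b_1)^j\mathcal B_{i+jn_0}\le\mathbb E\Psi(p_{W'})+jH(k)+2\sqrt{2^{-j-1}I(W;X_1)}.$$

Multiplication by $1-b_1$ gives (6.5) for $j+1$.

Now take $W=p$, $j=J$ and $k=n/(12J)$, so that $Jn_0\le n$. We get

$$\mathcal B_n\le(1+2Jb_1)\mathbb E\Psi(p)+2JH\big(n/(12J)\big)+4n^{-2}. \tag{6.6}$$

*Step* 3. *Moving from the mean to the true distribution.* Fix a $k$-hidden prior $\pi$ with mean $q$. Let $\bar p_s$ be the predictable intensity of $Z$, and put

$$a_s(x):=\mathbf 1\{\bar p_s(x)\le\Lambda q(x)\}.$$

Write $\langle\cdot\rangle$ for the average over $s\in[m,2m]$. Define three functions on $S$, each depending on $p$:

$$B:=p\,\mathbb E[\langle1-a_s\rangle|p],\qquad G:=\mathbb E[\langle a_s\bar p_s\rangle|p],\qquad D:=B+G-q.$$

Since $\mathbb E[a_s\bar p_s]=\mathbb E[a_sp]$, we have $\mathbb E(B+G)=q$ and $\mathbb ED=0$. We call $D$ the *defect*.

Let $0<\gamma\le1$, $\kappa:=\gamma/\Lambda$ and $\gamma':=\gamma-\kappa$. We construct two point measures on $S$.

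- To obtain $\Pi^0$, keep each point of $Z$ in the time interval $[0,m]$ with probability $1-\gamma$.
- To obtain $\Pi^1$, keep each point $(s,x)$ of $Z$ in $(m,2m]$ with probability $\kappa a_s(x)$. Then add artificial points in $(m,2m]$ with predictable intensity $\gamma q-\kappa a_s\bar p_s\ge0$. They are obtained by thinning an independent Poisson process.

Consider the filtration generated by $Z$ and the auxiliary randomization, which does not include $p$. In this filtration, the points of $\Pi^1$ have the nonrandom intensity $\gamma q$. By Watanabe's theorem, $\Pi^1$ is Poisson with mean $m\gamma q$ and is independent of $\Pi^0$. Consequently, the *unconditional* law of $\Pi^0+\Pi^1$ is the $\pi$-mixture of the Poisson laws with means $m((1-\gamma)p+\gamma q)$. On the other hand,

$$\mathbb E[\Pi^0+\Pi^1|p]=m\big[(1-\gamma)p+\kappa(p-B)+\gamma q-\kappa G\big]=m(U-\kappa D),$$

where $U:=(1-\gamma')p+\gamma'q$.

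By (2.1), (4.1) and the monotonicity of $O_k$, every $\nu\ll\mu$ of mass at most $m$ satisfies

$$\Psi(\nu)-\mathbb E\Psi(\Pi_\nu)\le b\Psi(\nu)+A(m^{1-\beta}+mn^{-\beta})\le b\Psi(\nu)+2Am^{1-\beta}.$$

We bound $\mathbb E\Psi(\Pi^0+\Pi^1)$ from below by this inequality, and from above by Jensen's inequality given $p$. The result is

$$\mathbb E\Psi((1-\gamma)p+\gamma q)\le\Theta+\mathbb E\Psi(U-\kappa D),\qquad \Theta:=b\Psi(q)+2Am^{-\beta}. \tag{6.7}$$

To separate the defect from $p$, put $\theta:=\kappa\alpha/\gamma'=\alpha/(\Lambda-1)$. Then

$$(1+\theta)U=(U-\kappa D)+\theta(1-\gamma')p+\theta\gamma'(q+D/\alpha).$$

Define

$$g(\gamma):=\mathbb E\Psi((1-\gamma)p+\gamma q)-\mathbb E\Psi(p),\qquad \Gamma:=[\Psi(q)-\mathbb E\Psi(q+D/\alpha)]_+.$$

Apply the superadditivity of $\Psi$ to the last identity, and use $\Psi(q)\ge\mathbb E\Psi(p)$. Together with (6.7), this gives

$$g(\gamma)\le\Theta+(1+\theta)g(\gamma')+\kappa\alpha\Gamma.$$

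Start from $\gamma=1$ and iterate $\lceil\Lambda\ell\rceil$ times. The final value of $\gamma$ is at most $\tau$, and $g(\gamma)\le2\gamma$. The steps $\kappa$ sum to at most one, and $\theta\lceil\Lambda\ell\rceil\le1$. Hence

$$\Psi(q)-\mathbb E\Psi(p)=g(1)\le e\,(2\Lambda\ell\,\Theta+\alpha\Gamma+2\tau). \tag{6.8}$$

*Step* 4. *The defect is pointwise small.* Let $S_1:=\{q\ge\tau\}$ and fix $x\in S_1$. Consider the following functions of $Z$:

$$\zeta:=\langle1-a_s(x)\rangle\in[0,1],\qquad \xi:=\langle a_s(x)\bar p_s(x)\rangle/q(x)\in[0,\Lambda].$$

Since $\mathbb E\bar p_s(x)=q(x)$, Markov's inequality gives $\mathbb E\zeta\le1/\Lambda$.

Let $\pi^x$ be $\pi$ reweighted by $p(x)/q(x)$. Then $\mathrm{KL}(\pi^x\|\pi)\le\log(M/\tau)\le2\ell$. By (6.1) and Pinsker's inequality,

$$0\le1-\mathbb E\xi=\mathbb E_{\pi^x}\zeta\le1/\Lambda+\sqrt{\lambda\ell}=1/\Lambda+1/(2\Lambda^2).$$

Similarly, conditioning $\pi$ on an event of probability at least $\tau$ changes the means of $\xi$ and $\zeta$ by at most $\Lambda\sqrt{\lambda\ell/2}\le1/(2\Lambda)$. So each of the three events

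$$\{\pm(\mathbb E[\xi|p]-\mathbb E\xi)>1/(2\Lambda)\},\qquad\{\mathbb E[\zeta|p]-\mathbb E\zeta>1/(2\Lambda)\}$$

has probability less than $\tau$. Therefore, each $x\in S_1$ belongs, with probability at least $1-3\tau$, to the random set

$$T:=\{x\in S_1:\ |G-q|\le\alpha q,\ B\le\alpha p\}.$$

Define

$$p^*:=q+D\mathbf 1_T/\alpha.$$

Then $0\le p^*\le2q+p$, so $p^*/3\in\mathcal M$. We have $|D|\le3\Lambda M$ everywhere, and $\mathbb E|D|\le2q$. Hence

$$\mathbb E\|D\mathbf 1_{T^c}\|\le9\Lambda M\tau+2\tau. \tag{6.9}$$

Let $\pi_0$ be $\pi$ conditioned on the event $\{\mu(S_1\setminus T)\le\sqrt\tau\}$. By Markov's inequality, this event has probability at least $1-3\sqrt\tau$.

*Step* 5. *The defect is a concentrated prior.* Take $\pi'\ll\pi_0$ and put $\Delta:=\mathrm{KL}(\pi'\|\pi)$. Then $\Delta\le\mathrm{KL}(\pi'\|\pi_0)+6\sqrt\tau$. Expectations under $\pi'$ are denoted by $\mathbb E'$. The processes $\bar p_s$ and $a_s$ are still those defined from $\pi$. Put

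$$B':=\mathbb E'B,\qquad G':=\mathbb E'G,\qquad Y':=\mathbb E'\langle(1-a_s)\bar p_s\rangle,\qquad w:=\mathbb E'\langle\bar p_s\rangle-q.$$

Then $w=Y'+G'-q$ and $\mathbb E'D=B'-Y'+w$. We need two entropy bounds.

First, $q+w$ is the mean of the prior obtained by passing $\pi'Z$ through the time-averaged posterior kernel of $\pi$. This kernel maps $\pi Z$ to $\pi$. By data processing and both parts of (6.1),

$$K(q+w,q)\le\lambda\Delta/k. \tag{6.10}$$

Second, $B'=\mathbb E'\langle(1-a_s)\bar p_s'\rangle$, where $\bar p_s'$ is the intensity of $Z$ under $\pi'$. By the convexity and homogeneity of $\varphi$, by (2.5) and by (6.1),

$$K(B',Y')\le m^{-1}\mathrm{KL}(\pi'Z\|\pi Z)\le\Delta/k. \tag{6.11}$$

We now argue pointwise on $S_1$. Let $h:=\varphi(B',Y')$ and $u(x):=\pi'\{x\notin T\}$, so that $\int_{S_1}u\,d\mu\le\sqrt\tau$. The definition of $T$ gives $G'\ge(1-\alpha)q-Mu$. Thus

$$Y'\le|w|+\alpha q+Mu.$$

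By (2.4), $|B'-Y'|^2\le2h(Y'+|B'-Y'|)$, and so $|B'-Y'|\le2h+\sqrt{2hY'}$. It follows that $z:=\mathbb E'[D\mathbf 1_T]$ satisfies

$$|z|\le|\mathbb E'D|+3\Lambda Mu\le3h+\sqrt{2\alpha hq}+\tfrac32|w|+4\Lambda Mu. \tag{6.12}$$

Put $\sigma(v):=v^2/(q+|v|)$. This function increases with $|v|$, is at most $|v|\wedge(v^2/q)$, and satisfies $\sigma(tv)\le t^2\sigma(v)$ for $t\ge1$. Therefore, (6.12) yields

$$\sigma(z/\alpha)\le c\big(h/\alpha+\sigma(w)/\alpha^2+\Lambda Mu/\alpha\big).$$

By (2.4), $\sigma(w)\le2\varphi(q+w,q)$. In the opposite direction,

$$\varphi(q+v,q)\le8\ell\,\sigma(v)\qquad\text{if }q\ge\tau\text{ and }0\le q+v\le3M.$$

Indeed, $\varphi(q+v,q)\le v^2/q$ for $|v|\le q$, and $\varphi(q+v,q)\le2v\log(3M/\tau)$ for $v>q$.

We have $\mathbb E'p^*=q+z/\alpha$ on $S_1$ and $p^*=q$ outside $S_1$. Integrating, and using (6.10), (6.11) and $\lambda\le\alpha$, we obtain

$$K(\mathbb E'p^*/3,\ q/3)\le\frac{c\ell\Delta}{\alpha k}+c\ell\Lambda^2M\sqrt\tau.$$

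Thus, there is a numerical constant $c_1$ with the following property. If $k_1:=k/(c_1\ell\Lambda)\ge1$, then the law of $p^*/3$ under $\pi_0$ is $6k_1$-concentrated.

Apply (6.4) to this law. By (6.9), $\mathbb ED=0$ and the definition of $\pi_0$, both

$$\|\mathbb E_{\pi_0}p^*-q\|\quad\text{and}\quad|\mathbb E_{\pi_0}\Psi(p^*)-\mathbb E\Psi(q+D/\alpha)|$$

are at most $c\Lambda^2M\sqrt\tau$. We conclude that

$$\Gamma\le Jb_1\Psi(q)+3JH(k_1)+cn^{-2}. \tag{6.13}$$

*Step* 6. *The recursion.* Substitute (6.13) into (6.8). The total coefficient of $\Psi(q)$ is $2e\Lambda\ell b+e\alpha Jb_1$, which is at most $b_1$. Also, $m^{-\beta}\le4\ell\Lambda^4k^{-\beta}$. Hence, for $c_1\ell\Lambda\le k\le n$,

$$H(k)\le c_2\Big[\Lambda^5\ell^2Ak^{-\beta}+\frac\ell\Lambda H\Big(\frac k{c_1\ell\Lambda}\Big)+n^{-2}\Big].$$

For smaller $k$, we have $k^\beta H(k)\le c_1\ell\Lambda$; we may assume $c_1\ge1$. So the finite number $H^*:=\sup_{0<k\le n}k^\beta H(k)$ satisfies

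$$H^*\le c\Lambda^5\ell^2A+c_1c_2\ell^2\Lambda^{\beta-1}H^*.$$

By the choice of $\Lambda$, the last coefficient equals $c_1c_2/C_1$, which is at most $1/2$ for large $C_1$. Thus $H^*\le c\Lambda^5\ell^2A$. Now (6.6) shows that every prior on $\mathcal P(\mu,M)$ satisfies

$$\mathcal B_n\le(1+Lb)\,\mathbb E\Psi(p)+\tfrac12LAn^{-\beta}. \tag{6.14}$$

*Step* 7. *Conclusion.* Associate with each procedure the function

$$F(x_1,\dots,x_n,x):=\mathbb E[\hat f(x)|x_1,\dots,x_n].$$

These functions form a bounded convex subset of $L_2(\mu^{n+1})$, so its closure is weakly compact. The risk $\int F\,dP^{n+1}$ is linear in $F$. It is continuous in $L_2(\mu^{n+1})$, uniformly over $P\in\mathcal P(\mu,M)$.

Apply the minimax theorem for a bilinear function on the product of two convex sets, one of which is compact, with continuity in the corresponding variable. Here the two sets are this closure and the set of finitely supported priors. By (6.14), some $F$ in the closure satisfies

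$$\int F\,dP^{n+1}\le(1+Lb)\Psi(P)+\tfrac12LAn^{-\beta}\qquad\text{for all }P\in\mathcal P(\mu,M).$$

A procedure whose function is sufficiently close to $F$ in $L_2(\mu^{n+1})$ satisfies the bound of the theorem. $\square$
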